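\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\LL{\mathfrak L}
\newcommand\A{\mathcal A}
\newcommand\EE{\mathcal E}
\newcommand\La{\Lambda}
\newcommand\Om{\Omega}
\newcommand\OO{\widetilde\Omega}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\de{\delta}
\newcommand\la{\lambda}
\newcommand\ka{\kappa}
\newcommand\eps{\varepsilon}
\newcommand\wh{\widehat}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Var{\operatorname{Var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Feller kernels and dynamics on the $(q,t)$-boundary]{Extended Gelfand--Tsetlin graph, its Feller kernels, and dynamics on the $(q,t)$-boundary}
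\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The levels of the extended Gelfand--Tsetlin graph and its boundary are linked by Markov kernels that depend on the Macdonald parameters $q,t\in(0,1)$. For $t=q$, Olshanski showed that these kernels are Feller. We prove this for all $(q,t)$ and find the optimal rate of decay at infinity, with constants independent of the levels. We then construct the Markov dynamics for which the Feller property was intended. Every $q$-zw-measure of the principal or complementary series, and each of its $(q,t)$-analogues, is the unique stationary distribution of a reversible Feller process on the boundary. The process has explicit jump rates and a spectral gap.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{extended Gelfand--Tsetlin graph} was introduced by Gorin and Olshanski \cite{GO} in order to quantize the zw-measures, which govern harmonic analysis on the group $U(\infty)$. Its $N$th level consists of $N$-point configurations on a two-sided $q$-lattice. After completion, the levels and the boundary become locally compact spaces $\OO_1,\OO_2,\dots,\OO_\infty$, linked by Markov kernels $\La^N_K$, $1\le K<N\le\infty$. The $q$-zw-measures live on $\OO_\infty$.

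The main theorems of Olshanski's paper \cite[Section 9]{O1} say that the kernels $\La^N_K$ are Feller. They were proved as a first step towards a Markov dynamics preserving the $q$-zw-measures, to be obtained by the method of intertwiners of Borodin and Olshanski \cite{BO}. (For Feller dynamics on the one-sided lattice see Borodin--Gorin \cite{BG}.) Later Olshanski extended the kernels \cite{O2} and the measures \cite{O3} to arbitrary Macdonald parameters $(q,t)$. In \cite{O4} he constructed the dynamics for the \emph{degenerate series} of measures. There the particles are confined to a bounded interval and the state space is compact, so the behavior of the kernels at infinity plays no role. As far as we know, the Feller property on the whole space for $t\ne q$, the rate of decay, and the dynamics for the principal and complementary series (even for $t=q$) have not been obtained before.

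We settle these three questions. Let $\|X\|$ be the largest absolute value of a point of $X$, and write $t=q^\tau$. Our first main result is the estimate
\begin{equation}\label{main}
\La^N_K\bigl(X,\{Y:\|Y\|\le a\}\bigr)\le C\Bigl(\frac a{\|X\|}\Bigr)^{\ka_K},\qquad
\ka_K:=\begin{cases}\min(1,\tau),&K=1,\\ K\tau,&K\ge2,\end{cases}
\end{equation}
where $C$ depends on neither $N$ nor $K$. The exponent is optimal for every pair $K<N\le\infty$. The second main result is the construction of the dynamics. The paper is organized as follows.

Section \ref{s2} contains the definitions and the results that we borrow.

In Section \ref{s3} we deduce a contiguity relation for $\La^{n+1}_n$ from Okounkov's $q$-integral formula \cite{Ok}. It takes the place of the determinantal formulas of \cite{O1}, which are special to $t=q$.

Section \ref{s4} proves \eqref{main}, its optimality, and the Feller property (Theorem \ref{thmF}).

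In Section \ref{s5} we construct the $N$-particle semigroups. Polynomials are now unbounded, so they cannot serve as a core as they do in \cite{O4}. Instead we show that on each compact piece the generator is conjugate to a bounded perturbation of a generator of the degenerate series.

In Section \ref{s6} we intertwine these semigroups and obtain the process on the boundary, together with its jump rates (Theorem \ref{thmB}).

Section \ref{s7} determines exactly when a stationary distribution exists. In that case we prove reversibility, convergence to equilibrium from every initial state, and a spectral gap bounded below uniformly in $N\le\infty$ (Theorem \ref{thmS}). The last two sections rely on the uniformity of \eqref{main} in $N$. Section \ref{s8} has some final comments.

\section{Preliminaries}\label{s2}

\subsection{Configurations}
Fix $q,t\in(0,1)$ and $\zeta_-<0<\zeta_+$. A \emph{configuration} is a set $X=X^+\cup X^-$, where $X^\pm$ is an empty, finite, or infinite sequence
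$$
x_i^\pm=\zeta_\pm q^{m_i^\pm}t^{i-1},\qquad m_1^\pm\le m_2^\pm\le\cdots,\quad m_i^\pm\in\Z.
$$
Thus $|x^\pm_{i+1}|\le t|x^\pm_i|$ and $\sum_{x\in X}|x|\le2\|X\|/(1-t)$. Let $\OO_\infty$ be the set of all configurations. Let $\OO_N$ and $\Om_N$ be the subsets with at most $N$ and exactly $N$ points. As in \cite{O1,O2}, two configurations are close if they agree outside a small interval $(-\eps,\eps)$. For $t=q$ we get the spaces of \cite{O1}. We use the following notation and facts.

$\bullet$ Adding zero coordinates, we regard $X\in\OO_N$ as an unordered $N$-tuple of reals. The points of $\Om_N$ are isolated and dense in $\OO_N$. Their coordinates lie in $\LL_N:=\{\zeta_\pm q^mt^i: m\in\Z,\ 0\le i<N\}$, which accumulates in $\R$ only at $0$.

$\bullet$ On any level, $E_R$ ($R=0,1,\dots$) is the set of configurations contained in $[\zeta_-q^{-R},\zeta_+q^{-R}]$, and $\chi_R$ is its indicator. The sets $E_R$ are compact and open. Symmetric polynomials (symmetric functions, if $N=\infty$) are dense in $C(E_R)$. We write $\Sym(N)$ for the algebra of symmetric polynomials in $N$ variables.

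$\bullet$ $C_0(\OO_N)$ is the space of continuous functions vanishing at infinity, with the supremum norm. A kernel is \emph{Feller} if it maps $C_0$ to $C_0$. Restriction from $\OO_\infty$ to $\OO_N$ is denoted by $\pi_N$.

$\bullet$ $X_{x\to y}$ is the result of replacing the point $x\in X$ by $y$.

\subsection{The kernels $\La^N_K$}
Let $P_\nu$ be the Macdonald polynomials \cite{M}. Set $(z)_\nu:=\prod_{(i,j)\in\nu}(1-zq^{j-1}t^{1-i})$ and $t^\infty:=0$.

\begin{proposition}[see \cite{O2}]\label{links}
For $1\le K<N\le\infty$ there is a Markov kernel $\La^N_K:\OO_N\dashrightarrow\OO_K$ such that $\La^N_K(X,\cdot)$ is carried by configurations lying in the convex hull of $X\cup\{0\}$, and
\begin{equation}\label{mom}
\La^N_K\frac{P_\nu}{(t^K)_\nu}=\frac{P_\nu}{(t^N)_\nu},\qquad \ell(\nu)\le K.
\end{equation}
If $X\in\Om_{n+1}$, then $\La^{n+1}_n(X,\cdot)$ is carried by those $Y\in\Om_n$ that interlace with $X$. In particular, $|y_1^\pm|\ge|x_2^\pm|/t$ whenever $x_2^\pm$ exists.
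\end{proposition}

Polynomial approximation on $E_R$ gives several consequences. A compactly supported measure satisfying \eqref{mom} at $X$ equals $\La^N_K(X,\cdot)$. One has $\La^N_L\La^L_K=\La^N_K$. The operator $\La^N_K$ preserves continuity and locally uniform convergence. Finally, since $(t^N)_\nu\to1$, for continuous $f$ and $F$ we have
\begin{equation}\label{loc}
\La^N_Kf-\pi_N\La^\infty_Kf\to0,\qquad \La^\infty_N\pi_NF-F\to0\qquad(N\to\infty),
\end{equation}
uniformly on each $E_R$.

By \eqref{mom}, $\La^{n+1}_n$ is also a linear map $\Sym(n)\to\Sym(n+1)$. Okounkov's formula (\cite[Theorem I]{Ok}; we use the form in \cite[Section 3]{O2}) says that for $Z=(z_1,\dots,z_{n+1})$ and $t$ in general position,
\begin{gather}
\La^{n+1}_nf(Z)=C_n(q,t)\int_{z_2}^{z_1}d_qw_1\cdots\int_{z_{n+1}}^{z_n}d_qw_n\;\rho(Z,W)f(W),\label{oko}\\
\rho(Z,W):=\frac{\prod_{r<s}(w_r-w_s)}{\prod_{i<j}(z_i-z_j)}\prod_{r,i}\frac{(qw_r/z_i;q)_\infty}{(tw_r/z_i;q)_\infty}\prod_{i\ne j}\frac{(tz_i/z_j;q)_\infty}{(qz_i/z_j;q)_\infty}.\notag
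\end{gather}
Here $C_n(q,t)$ is an explicit constant, $\int_{z'}^z=\int_0^z-\int_0^{z'}$, and $\int_0^zf\,d_qw=(1-q)\sum_{k\ge0}zq^kf(zq^k)$.

\subsection{Hypergeometric measures and the operators $D_N$}
Given a quadruple $(\al,\be,\ga,\de)$, set
\begin{gather*}
u(x):=(1-\al x)(1-\be x),\qquad v_N(x):=(1-\ga t^{1-N}x)(1-\de t^{1-N}x),\\
W_N(x):=|x|\prod_{k\ge0}\frac{u(q^kx)}{v_N(q^kx)}.
\end{gather*}

\begin{definition}
The quadruple is \emph{positive} if $u>0$ and $v_N>0$ on $\LL_N$ for all $N$. It is \emph{degenerate} if $\al\in\zeta_+^{-1}q^\Z$, $\be\in\zeta_-^{-1}q^\Z$, and $\ga=\bar\de\notin\R$.
\end{definition}

The principal and complementary series of \cite{GO,O3} consist of positive quadruples with $\al\be<q\ga\de$. In the principal series, $\al=\bar\be$ and $\ga=\bar\de$ are not real. Positivity implies $\al\be\ge0$ and $\ga\de\ge0$.

Define
\begin{gather}
D_Nf(X):=\sum_{x\in X}\sum_\pm r_N^\pm(X,x)\bigl(f(X_{x\to q^{\pm1}x})-f(X)\bigr),\label{gen}\\
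\begin{aligned}
r^+_N(X,x)&:=\Bigl(\ga-\frac{t^{N-1}}x\Bigr)\Bigl(\de-\frac{t^{N-1}}x\Bigr)\prod_{x'\in X\setminus\{x\}}\frac{x-x'/t}{x-x'},\\
r^-_N(X,x)&:=\frac1q\Bigl(\al-\frac qx\Bigr)\Bigl(\be-\frac qx\Bigr)\prod_{x'\in X\setminus\{x\}}\frac{x-tx'}{x-x'}.
\end{aligned}\label{rates}
\end{gather}
In $N$ variables, with $A_s(X,x):=\prod_{x'\ne x}\frac{sx-x'}{x-x'}$, this reads
\begin{equation}\label{rates2}
r_N^+=t^{N-1}x^{-2}v_N(x)A_t,\qquad r_N^-=qt^{N-1}x^{-2}u(x/q)A_{1/t}.
\end{equation}
On $\Om_N$ we have $x'/x\notin(t,1/t)$, so $A_t$ and $A_{1/t}$ are nonnegative and bounded. They vanish exactly when the corresponding jump would leave $\Om_N$. For any finite set $Z\subset\R\setminus\{0\}$,
\begin{equation}\label{res}
\sum_{x\in Z}A_s(Z,x)=\sum_{j=0}^{|Z|-1}s^j,\qquad \sum_{x\in Z}\frac{A_s(Z,x)}x=\sum_{x\in Z}\frac1x.
\end{equation}
To see this, sum the residues of $z^{-k}\prod_{x\in Z}\frac{sz-x}{z-x}$ for $k=1,2$.

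The operator $D_N$ is Stokman's big $q$-Jacobi operator \cite{S}. It equals $-\al\be/q$ times the operator of \cite[Section 5]{O4} with parameters $(\al,\be,\ga t^{1-N},\de t^{1-N})$.

\begin{proposition}[see \cite{S,O3,O4}]\label{jac}
{\rm(i)} $D_N$ preserves $\Sym(N)$, and $D_NP_\nu=\mu_\nu P_\nu+$ terms of lower degree, where
$$
\mu_\nu=\sum_i\bigl(\ga\de\,t^{1-i}(q^{\nu_i}-1)+\al\be q^{-1}t^{i-1}(q^{-\nu_i}-1)\bigr).
$$

{\rm(ii)} $D_N\La^N_K=\La^N_KD_K$ on $\Sym(K)$ for $K<N<\infty$.

{\rm(iii)} There is a function $V_N>0$ on $\Om_N$, independent of the quadruple, with the following property. Set $m_N(X):=V_N(X)\prod_{x\in X}W_N(x)$. For a degenerate quadruple the measure $m_N$ is finite, and $D_N$ is symmetric on $\Sym(N)\subset L^2(m_N)$.
\end{proposition}

Indeed, for degenerate quadruples the big $q$-Jacobi polynomials are eigenfunctions of $D_N$ with eigenvalues $\mu_\nu$ and top terms $P_\nu$. They are orthogonal with respect to $m_N$, and the kernels map them to one another up to scalars; see \cite[Sections 3 and 5]{O3} and \cite[Sections 5--7]{O4}. Claims (i) and (ii) extend to all quadruples because $D_N$ is an affine function of $(\al+\be,\al\be,\ga+\de,\ga\de)$.

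For $t=q$, the function $V_N$ is the squared Vandermonde. When $m_N$ is finite, its normalization $M_N$ is the \emph{hypergeometric measure} of \cite{O3}. For $t=q$ it is the $q$-zw-measure of \cite{GO}.

\section{Computations with the kernels $\La^{n+1}_n$}\label{s3}

In this section and the next, $c$ and $C$ denote positive constants that depend only on $q,t,\zeta_\pm$.

\begin{proposition}\label{contig}
Let $X\in\Om_{n+1}$ and $z\in X$ be such that $X':=X_{z\to qz}\in\Om_{n+1}$. Then for all $Y\in\Om_n$,
$$
\prod_{x\in X\setminus\{z\}}(qz-tx)\prod_{y\in Y}(z-y)\,\La^{n+1}_n(X,Y)
=\prod_{x\in X\setminus\{z\}}(tz-x)\prod_{y\in Y}(qz-ty)\,\La^{n+1}_n(X',Y).
$$
\end{proposition}

\begin{proof}
Let $Z':=(qz_1,z_2,\dots,z_{n+1})$. The relation $(w;q)_\infty=(1-w)(qw;q)_\infty$ gives
$$
\prod_{i>1}(qz_1-tz_i)\prod_r(z_1-w_r)\,\rho(Z,W)=\prod_{i>1}(tz_1-z_i)\prod_r(qz_1-tw_r)\,\rho(Z',W).
$$
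Multiply by $f(W)$, $f\in\Sym(n)$, and integrate as in \eqref{oko}. The integrand vanishes at $w_1=z_1$, so the upper limit $z_1$ may be replaced by $qz_1$. We get
\begin{multline*}
\prod_{i>1}(qz_1-tz_i)\cdot\La^{n+1}_n\Bigl[f\prod_r(z_1-w_r)\Bigr](Z)\\
=\prod_{i>1}(tz_1-z_i)\cdot\La^{n+1}_n\Bigl[f\prod_r(qz_1-tw_r)\Bigr](Z').
\end{multline*}
Both sides are polynomials in $Z$ whose coefficients are continuous in $t\in(0,1)$. Hence the identity holds without the assumption of general position. Take $Z=X$, $z_1=z$. The two sides of the proposition are then compactly supported signed measures in $Y$ that agree on $\Sym(n)$, so they coincide.
\end{proof}

\begin{lemma}\label{step}
For all $n,k\ge1$ and $X\in\Om_{n+1}$,
$$
\La^{n+1}_n\bigl(X,\{Y:\|Y\|<q^{k-1}\|X\|\}\bigr)\le Cq^{k\ka_n}.
$$
\end{lemma}

\begin{proof}
By symmetry, assume $\|X\|=x_1^+$. Put $a:=q^kx_1^+$ and $\xi:=|x_1^-|$, with $\xi=0$ if $X^-$ is empty. Since $y_1^+\in x_1^+q^\Z$, our event is contained in $B:=\{Y\in\Om_n:Y\subset[-a/q,a]\}$. We may assume that $B$ has positive probability. Then, by interlacing, all points of $X$ other than $x_1^\pm$ lie in $[-ta/q,ta]$.

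We move the two extreme points of $X$ towards $0$, one step at a time. By Proposition \ref{contig}, a step $z\to qz$ from the current configuration $Z$ gives
\begin{equation}\label{ratio}
\La^{n+1}_n(Z,Y)=t^n\prod_{y\in Y}\frac{1-ty/(qz)}{1-y/z}\prod_{x\in Z\setminus\{z\}}\frac{1-x/(tz)}{1-tx/(qz)}\cdot\La^{n+1}_n(Z_{z\to qz},Y).
\end{equation}
In every step below we shall have
\begin{equation}\label{legal}
y/z\le q\quad(y\in Y\in B),\qquad x/z\le tq\quad(x\in Z\setminus\{z\}).
\end{equation}
So the step stays in $\Om_{n+1}$, and the factor of any point $w$ in \eqref{ratio} has absolute value at most $\exp(C|w/z|)$.

\emph{Stage} 1. Move $x_1^+$ to $a$. Here $z$ takes the values $aq^{-i}$, $1\le i\le k$, and \eqref{legal} holds. For all points $w$ except $-\xi$ we have $\sum|w|\le Ca$, while $\sum_z1/z\le C/a$. So these points contribute at most $C$ over the whole stage. The factor of $-\xi$ is
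$$
\frac{1+\xi/(tz)}{1+t\xi/(qz)}\le\begin{cases}1+C\xi/z,&z\ge\xi,\\ qt^{-2}(1+Cz/\xi),&z<\xi.\end{cases}
$$
Let $l\le k$ be the number of steps with $z<\xi$. The product of all factors in this stage is at most $Ct^{nk}(q/t^2)^l$.

\emph{Stage} 2. Put $l':=\max(l-1,0)$ and move $-\xi$ to $-q^{l'}\xi$. If $l'>0$, then $q^{l'}\xi>a/q$, so \eqref{legal} holds again. Now all points $w$ in \eqref{ratio} together satisfy $\sum|w|\le Ca$, and $\sum_z1/|z|\le C/a$. The product of all factors is at most $Ct^{nl'}$.

The final configuration gives $B$ probability at most $1$. Therefore
$$
\La^{n+1}_n(X,B)\le Ct^{nk}(q/t^2)^l\,t^{nl'}.
$$
For $n\ge2$ we have $t^{nl'}\le t^{2l-2}$, and the bound is at most $Ct^{nk}$. For $n=1$ it is at most $Ct^{k-l}q^l\le C\max(q,t)^k$.
\end{proof}

\section{The Feller property}\label{s4}

\begin{theorem}\label{thmF}
Let $q,t\in(0,1)$ and $1\le K<N\le\infty$.

{\rm(i)} Estimate \eqref{main} holds for all nonempty $X\in\OO_N$ and all $a>0$. In particular, $\La^N_K$ is Feller.

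{\rm(ii)} For $k=0,1,2,\dots$,
$$
c\,q^{k\ka_K}\le\sup_{X\ne\varnothing}\La^N_K\bigl(X,\{Y:\|Y\|\le q^k\|X\|\}\bigr)\le C\,q^{k\ka_K}.
$$
The constants do not depend on $N$, $K$, or $k$.
\end{theorem}

\begin{proof}
(i) Write $\ka:=\ka_K$, and first let $N<\infty$ and $X\in\Om_N$. If $a<\|X\|$, choose $k\ge1$ with $q^k\|X\|\le a<q^{k-1}\|X\|$. Then Lemma \ref{step} gives \eqref{main} for $N=K+1$. The case $a\ge\|X\|$ is trivial.

For $n>K$ we have $q^{\ka_n-\ka}\le t^{n-K}$. So the same lemma gives, for $Z\in\Om_{n+1}$,
$$
\sum_Y\La^{n+1}_n(Z,Y)\Bigl(\frac{\|Z\|}{\|Y\|}\Bigr)^\ka\le1+C\sum_{k\ge1}q^{k(\ka_n-\ka)}\le1+\frac{Ct^{n-K}}{1-t}.
$$
The product of these bounds over all $n>K$ converges and does not depend on $K$. Hence $\sum_Z\La^N_{K+1}(X,Z)\|Z\|^{-\ka}\le C\|X\|^{-\ka}$, and \eqref{main} follows from $\La^N_K=\La^N_{K+1}\La^{K+1}_K$.

The function $\|X\|$ and the indicator of $\{\|Y\|\le a\}$ are continuous. So \eqref{main} extends to $X\in\OO_N$ by density, and to $N=\infty$ by \eqref{loc}. For $f\in C_0(\OO_K)$ the function $\La^N_Kf$ is continuous, and for $\|X\|\ge a$,
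\begin{equation}\label{tail}
|\La^N_Kf(X)|\le\sup_{\|Y\|>a}|f(Y)|+C\|f\|\,(a/\|X\|)^{\ka_1}.
\end{equation}
This proves the Feller property.

(ii) Only the lower bound remains. For a one-point configuration $X=\{x\}$,
$$
\La^N_K(\{x\},\{q^kx\})=\frac{(t^K;q)_\infty}{(t^N;q)_\infty}\,\frac{(t^{N-K};q)_k}{(q;q)_k}\,t^{Kk}\ge(t;q)_\infty^2\,t^{Kk}.
$$
Indeed, by the $q$-binomial theorem these weights have $m$th moment $x^m(t^K;q)_m/(t^N;q)_m$, so they satisfy \eqref{mom}. This settles every case except $K=1$, $\tau>1$.

In that case take $X=\{\zeta_-,\zeta_+\}$, and let $\La^2_2$ mean the identity. By \eqref{mom} with $\nu=(1,1)$, the mean of $y_1y_2$ under $\La^N_2(X,\cdot)$ is at most $(1-t)(1-t^2)\zeta_-\zeta_+=:-2c_0<0$. Hence the finite set
$$
S:=\{Y\in\Om_2:\|Y\|\le\|X\|,\ y_1y_2\le-c_0\}
$$
has probability at least $c_0/\|X\|^2$ for every $N$. For $Y\in S$ the two points have opposite signs, so \eqref{oko} with $n=1$ has no singular factors. It gives
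$$
\La^2_1(Y,w)=\mathrm{const}(Y)\,|w|\prod_{y\in Y}\frac{(qw/y;q)_\infty}{(tw/y;q)_\infty},\qquad w\in\{q^jy:y\in Y,\ j\ge0\}.
$$
Thus $\La^2_1(Y,\{|w|\le q^k\|X\|\})\ge cq^k$ for $Y\in S$, which completes the proof.
\end{proof}

The bound \eqref{tail} is uniform in $N$ and $K$. Combining it with \eqref{loc}, we obtain the following.

\begin{corollary}\label{unif}
For $f\in C_0(\OO_K)$ and $F\in C_0(\OO_\infty)$, as $N\to\infty$,
$$
\|\La^N_Kf-\pi_N\La^\infty_Kf\|\to0,\qquad\|\La^\infty_N\pi_NF-F\|\to0.
$$
\end{corollary}

\section{The $N$-particle semigroups}\label{s5}

From now on the quadruple is positive unless we say otherwise. In this section $N<\infty$ is fixed. It is often omitted from the notation, and constants may depend on it and on the quadruple.

Call a function on $\OO_N$ \emph{smooth} if it is the restriction of a symmetric $C^\infty$ function on $\R^N$. Let $\A_N$ be the space of smooth functions with compact support. Since $\LL_N$ is discrete away from $0$, the space $\A_N$ contains all locally constant functions with compact support. In particular it is dense in $C_0(\OO_N)$.

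\begin{lemma}\label{smooth}
If $f$ is smooth, then $Df$ extends continuously from $\Om_N$ to $\OO_N$. Moreover, there are $f_j\in\Sym(N)$ such that $f_j\to f$ and $Df_j\to Df$ locally uniformly.
\end{lemma}

\begin{proof}
Let $\Pi:=\prod_ix_i^2\prod_{i<j}(x_i-x_j)$, a product of $d$ linear forms. Then $\Pi\cdot Df$ is a combination of $q$-shifts of $f$ with polynomial coefficients. On a ball centered at $0$, one has $\|p\|_{C^k}\le C\|\ell p\|_{C^{k+1}}$ for any polynomial $p$ and a fixed linear form $\ell\ne0$ (Hadamard's lemma). For $f\in\Sym(N)$, the function $Df$ is a polynomial. So its supremum on a ball is bounded by a constant times the $C^d$ norm of $f$ on a larger ball. It remains to approximate smooth symmetric functions by symmetric polynomials in $C^d_{\rm loc}$.
\end{proof}

A jump across the boundary of $E_R$, $R\ge1$, starts and ends in $S_R:=E_{R+1}\setminus E_{R-1}$. By \eqref{rates2} its rate is bounded uniformly in $R$. Therefore, for smooth $f$, the function $D(\chi_Rf)-\chi_RDf$ vanishes outside $S_R$, and
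\begin{equation}\label{comm}
\|D(\chi_Rf)-\chi_RDf\|\le C\sup_{S_R}|f|,\qquad C\text{ independent of }R.
\end{equation}

Fix $E=E_R$ and define the \emph{killed operator} $D^Ef:=D(\chi_Rf)|_E$ on smooth functions. The \emph{truncation} of a positive quadruple is obtained by replacing $(\al,\be)$ with $(q^{R+1}/\zeta_+,\,q^{R+1}/\zeta_-)$. For a truncation, all rates on $E$ are nonnegative and jumps out of $E$ have rate $0$, so that $D^Ef=Df|_E$.

The next lemma was proved for degenerate quadruples and polynomial $f$ in \cite[Section 5]{O4}, by a different argument.

\begin{lemma}\label{pmp}
Let the quadruple be positive or a truncation. If $f$ is smooth and $\max_Ef>0$, then the maximum is attained at a point where $D^Ef\le0$.
\end{lemma}

\begin{proof}
Let $\phi(X):=\sum_{x\in X}|x|$. By \eqref{rates2}, on $E\cap\Om_N$,
$$
D^E\phi(X)=(1-q)t^{N-1}\sum_{x\in X}\frac{A_{1/t}(X,x)-A_t(X,x)}{|x|}+O(1).
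$$
A point $x'$ of sign opposite to $x$ contributes a factor $\ge1$ to $A_{1/t}(X,x)$ and a factor in $[0,1]$ to $A_t(X,x)$. So the sum does not increase if we delete these factors. After the deletion it equals $0$, by the second identity in \eqref{res} applied to $X^+$ and to $X^-$. Hence $D^E\phi\ge-C$.

Let $X_\eps$ maximize $f+\eps\phi$ on $E$, where $\eps>0$. Suppose $X_\eps$ has a zero coordinate. It can be replaced by an arbitrarily small $y$ of either sign, which changes $f+\eps\phi$ by $py+\eps|y|+O(y^2)$ for some constant $p$. For one of the two signs this is positive, a contradiction. So $X_\eps\in\Om_N$.

At such a point \eqref{gen} gives $D^E(f+\eps\phi)(X_\eps)\le0$, whence $D^Ef(X_\eps)\le C\eps$. Any limit point of $X_\eps$ as $\eps\to0$ has the required properties.
\end{proof}

It follows that for $\la>0$,
\begin{equation}\label{diss}
\la\max_Ef\le\max_E\,(\la-D^E)f\qquad\text{whenever }\max_Ef>0.
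\end{equation}
Thus $D^E$ is dissipative. By the Hille--Yosida theorem \cite[Chapter 1, Theorem 2.12]{EK}, its closure generates a contraction semigroup as soon as $\la-D^E$ has dense range for some $\la>0$. By \eqref{diss}, that semigroup is positive.

\begin{lemma}\label{killed}
Let the quadruple be positive or a truncation. The closure of $D^E$ generates a positive contraction semigroup on $C(E)$. The measure $m_N$ is finite on $E$, and $D^E$ is symmetric in $L^2(E,m_N)$.
\end{lemma}

\begin{proof}
Consider the degenerate quadruple
$$
(q^{R+1}/\zeta_+,\ q^{R+1}/\zeta_-,\ \wh\ga,\ \wh\de),\qquad\wh\ga=\overline{\wh\de}\notin\R,
$$
and mark all objects related to it with a hat. Choose the real part of $\wh\ga$ so that $\wh u\wh v=uv+O(x^2)$ at $0$.

The lemma holds for $\wh D$. Indeed, by \eqref{diss} the operator $\la-\wh D$ is injective on the finite-dimensional space of symmetric polynomials of degree at most $d$. So it maps this space onto itself, and its range is dense. Symmetry follows from Proposition \ref{jac}(iii) and Lemma \ref{smooth}. Applied to indicators of points of $\Om_N$, symmetry shows that the rates $\wh r$ satisfy detailed balance with respect to $\wh m$.

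The function $g:=(\wh W/W)^{1/2}$ is positive on $\LL_N\cap[\zeta_-q^{-R},\zeta_+q^{-R}]$. Near $0$ it agrees with an analytic function equal to $1$ at $0$. Extend it to a smooth positive function on $\R$, and put $G(X):=\prod_ig(x_i)$. Then $\wh m=G^2m$ on $E$, so $m(E)<\infty$.

Write $r(X,X')$ for the rate of a jump $X\to X'$. Suppose $X,X'\in E\cap\Om_N$ differ by a jump between the positions $x$ and $qx$, in either direction. From \eqref{rates2} and $W(qx)/W(x)=qv(x)/u(x)$ we get
$$
r(X,X')\frac{G(X')}{G(X)}=\omega(x)\,\wh r(X,X'),\qquad\omega:=\Bigl(\frac{uv}{\wh u\wh v}\Bigr)^{1/2}=1+O(x^2).
$$
Consequently $G^{-1}D^E(Gf)=\wh Df+Bf$, where on $E\cap\Om_N$
$$
Bf(X)=\sum_{X'}(\omega-1)\,\wh r(X,X')\bigl(f(X')-f(X)\bigr)+\frac{(D^EG)(X)}{G(X)}\,f(X).
$$
The coefficients $(\omega-1)\wh r$ are bounded, because $\wh r=O(x^{-2})$. The last coefficient is bounded by Lemma \ref{smooth}. Also, $Bf$ is continuous on $E$ for smooth $f$. So $B$ extends to a bounded operator on $C(E)$.

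Hence $\la-\wh D-B$ has dense range for $\la>\|B\|$, and so does $\la-D^E$. The bounded coefficients $(\omega-1)\wh r$ satisfy detailed balance with respect to $\wh m$. So $B$, and with it $\wh D+B$, is symmetric in $L^2(\wh m)$. This is equivalent to the symmetry of $D^E$ in $L^2(E,m)$.
\end{proof}

\begin{proposition}\label{finite}
{\rm(i)} The closure $\overline D_N$ of $D_N|_{\A_N}$ generates a conservative Feller semigroup $T_N(s)$ on $C_0(\OO_N)$.

{\rm(ii)} The Markov kernel $U_N:=(1-\overline D_N)^{-1}$ is symmetric with respect to $m_N$.

{\rm(iii)} For every $X\in\OO_N$, the measure $T_N(s)(X,\cdot)$ is carried by $\Om_N$ for almost all $s>0$.
\end{proposition}

\begin{proof}
(i) Each $f\in\A_N$ is supported in some $E_R$, so the analogue of \eqref{diss} holds for $D$. Let a finite signed measure $\sigma$ annihilate $(1-D)\A_N$. For smooth $f$ supported in $E=E_R$, \eqref{comm} and \eqref{diss} give
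$$
\Bigl|\int_E(1-D^E)f\,d\sigma\Bigr|\le C\|f\|\,|\sigma|(S_R)\le C\|(1-D^E)f\|\,|\sigma|(S_R).
$$
By Lemma \ref{killed}, the functions $(1-D^E)f$ are dense in $C(E)$. So $|\sigma|(E_R)\le C|\sigma|(S_R)$. Letting $R\to\infty$ we get $\sigma=0$.

Thus $1-D$ has dense range, and $\overline D$ generates a positive contraction semigroup. It is conservative because the functions $D\chi_R$ are uniformly bounded and tend to $0$ pointwise.

(ii) Let $h$ be continuous with compact support. Choose $f\in\A_N$ with $\|(1-D)f-h\|<\eps$. Then $Uh$ is within $\eps$ of $f$. So is $(1-\overline{D^E})^{-1}h$, on $E$, as soon as $E$ contains the support of $f$. Hence $Uh$ is the locally uniform limit of the killed resolvents of $h$, and these resolvents are symmetric by Lemma \ref{killed}.

(iii) Take $\varphi\in C_c^\infty(\R)$ equal to $x^2$ near $0$, and put $f_\eps:=\chi_R\sum_i\eps^2\varphi(x_i/\eps)$. As $\eps\to0$, we have $f_\eps\to0$ uniformly. The functions $Df_\eps$ are uniformly bounded, by \eqref{rates2} and $|\eps^2\varphi(x/\eps)|\le Cx^2$.

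Let $X$ have $k$ zero coordinates. Approximating $X$ from $\Om_N$ and using the first identity in \eqref{res} for the $k$ small points, we find
$$
\lim_{\eps\to0}Df_\eps(X)=\chi_R(X)\,t^{N-1}(1-q^2)\sum_{j=0}^{k-1}(q^{-1}t^{-j}-t^j).
$$
The limit is nonnegative, and it is positive exactly on $E_R\setminus\Om_N$. Now let $\eps\to0$ in $T(s)f_\eps-f_\eps=\int_0^sT(s')Df_\eps\,ds'$.
\end{proof}

\section{Markov dynamics on the boundary}\label{s6}

\begin{proposition}\label{inter}
For $K<N<\infty$ we have $T_N(s)\La^N_K=\La^N_KT_K(s)$.
\end{proposition}

\begin{proof}
Let $f\in\A_K$, and set $h:=\La^N_Kf$ and $h':=\La^N_KD_Kf$. By Theorem \ref{thmF}, both functions lie in $C_0(\OO_N)$. Take $f_j$ as in Lemma \ref{smooth}. The polynomials $h_j:=\La^N_Kf_j$ converge locally uniformly to $h$. By Proposition \ref{jac}(ii), $D_Nh_j$ converges locally uniformly to $h'$.

By \eqref{comm}, for fixed $R$ the sequence $D_N(\chi_Rh_j)$ converges uniformly. Hence $\chi_Rh$ is in the domain of $\overline D_N$, and
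$$
\|\overline D_N(\chi_Rh)-\chi_Rh'\|\le C\sup_{S_R}|h|.
$$
Letting $R\to\infty$, we see that $h$ is in the domain and $\overline D_Nh=h'$. Since $\A_K$ is a core, $\La^N_K$ intertwines the resolvents, and hence the semigroups.
\end{proof}

We now apply the method of intertwiners \cite{BO}. Corollary \ref{unif} makes the construction direct and also yields convergence; compare \cite{AM} for a similar use of uniform approximation.

\begin{theorem}\label{thmB}
Let $q,t\in(0,1)$ and let the quadruple be positive.

{\rm(i)} There is a unique conservative Feller semigroup $T_\infty(s)$ on $C_0(\OO_\infty)$ such that $T_\infty(s)\La^\infty_K=\La^\infty_KT_K(s)$ for all $K$.

{\rm(ii)} For $F\in C_0(\OO_\infty)$ and $s\ge0$, one has $\|T_N(s)\pi_NF-\pi_NT_\infty(s)F\|\to0$.

{\rm(iii)} Every locally constant $F$ with compact support is in the domain of the generator. The generator acts on it by \eqref{gen}--\eqref{rates} with $N=\infty$, that is, with $t^{N-1}$ replaced by $0$.
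\end{theorem}

\begin{proof}
By Corollary \ref{unif}, the functions $F=\La^\infty_Kf$ with $f\in C_0(\OO_K)$, $K=1,2,\dots$, form a dense subspace of $C_0(\OO_\infty)$. This gives uniqueness. For such $F$, the same corollary and Proposition \ref{inter} give
\begin{equation}\label{appr}
\|T_N(s)\pi_NF-\La^N_KT_K(s)f\|\to0.
\end{equation}
Hence the positive contractions $\La^\infty_NT_N(s)\pi_N$ converge strongly on the whole space. Their limit $T_\infty(s)$ sends $\La^\infty_Kf$ to $\La^\infty_KT_K(s)f$.

The semigroup law, strong continuity, and (ii) hold on the dense subspace; for (ii) use \eqref{appr} and Corollary \ref{unif}. Therefore they hold everywhere. Conservativity follows from $T_\infty(s)\La^\infty_1\chi_R=\La^\infty_1T_1(s)\chi_R\uparrow1$.

In (iii), $F(X)$ depends only on $X\setminus(-\eps,\eps)$ for some $\eps>0$. So only points with $|x|\ge q\eps$ contribute to \eqref{gen}. On a compact set their number is bounded and the products in \eqref{rates} converge uniformly. Hence $D_\infty F$ is continuous with compact support, and $\|D_N\pi_NF-\pi_ND_\infty F\|=O(t^N)$. Since $\pi_NF\in\A_N$,
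$$
T_N(s)\pi_NF-\pi_NF=\int_0^sT_N(s')D_N\pi_NF\,ds'.
$$
Applying $\La^\infty_N$ and letting $N\to\infty$, we get $T_\infty(s)F-F=\int_0^sT_\infty(s')D_\infty F\,ds'$.
\end{proof}

\section{Stationary distributions and the spectral gap}\label{s7}

\begin{theorem}\label{thmS}
Let $q,t\in(0,1)$ and let the quadruple be positive. If $\al\be\ge q\ga\de$, then no $T_N$, $1\le N\le\infty$, has a stationary probability measure.

Suppose $\al\be<q\ga\de$. Then the measures $m_N$ are finite, and there is a probability measure $M_\infty$ on $\OO_\infty$ with $M_\infty\La^\infty_K=M_K$ for all $K$. For every $1\le N\le\infty$ the following hold.

{\rm(i)} $T_N(s)$ is reversible with respect to $M_N$.

{\rm(ii)} $T_N(s)(X,\cdot)\to M_N$ weakly as $s\to\infty$, for every $X\in\OO_N$. In particular, $M_N$ is the only stationary distribution.

{\rm(iii)} There is $\eta>0$, independent of $N$, such that
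$$
\Var_{M_N}(T_N(s)f)\le e^{-2\eta s}\Var_{M_N}(f),\qquad f\in L^2(M_N).
$$
\end{theorem}

The relations $M_\infty\La^\infty_K=M_K$ say that $M_\infty$ is the boundary measure of \cite{GO,O3}. The proof of (iii) combines a Lyapunov function with a local Poincar\'e inequality, in the manner of \cite{BBCG}. We need two lemmas, in which $\al\be<q\ga\de$ and $N<\infty$.

\begin{lemma}\label{lyap}
There are constants $\theta,L>0$ and $R$, independent of $N$, and continuous functions $\Psi_N\ge1$ on $\OO_N$ tending to infinity, such that
$$
U_N\Psi_N\le\frac{\Psi_N+L}{1+\theta},\qquad\Psi_N\ge\frac{2L}\theta\quad\text{outside }E_R.
$$
Moreover, $m_N$ is finite.
\end{lemma}

\begin{proof}
Let $\psi(x):=\max(1,|x|)^\eps$, where $\eps>0$ is so small that $\al\be<q^{1+\eps}\ga\de$. As $x\to\pm\infty$,
$$
D_1\psi(x)/\psi(x)\to(q^{-\eps}-1)(\al\be/q-q^\eps\ga\de)<0.
$$
So $D_1\psi\le L-\theta\psi$ for some $\theta,L>0$.

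Let $\psi_j:=\min(\psi,j)$. Then $\psi_j-j\in\A_1$, so $U_1(1-D_1)\psi_j=\psi_j$. Also $(1-D_1)\psi_j\ge(1+\theta)\psi\mathbf 1_{\psi\le j}-L$. Letting $j\to\infty$ gives $(1+\theta)U_1\psi\le\psi+L$.

Put $\Psi_1:=\psi$ and $\Psi_N:=\La^N_1\psi$. The first inequality of the lemma follows from Proposition \ref{inter}. By \eqref{main}, $\Psi_N(X)\to\infty$ as $\|X\|\to\infty$, uniformly in $N$. This gives $R$.

Finally, let $h:=\max(j-\Psi_N,0)$, which has compact support. By Proposition \ref{finite}(ii), $\int(U_Nh-h)\,dm_N=0$. On the other hand,
$$
U_Nh-h\ge(\Psi_N-U_N\Psi_N)\mathbf 1_{\Psi_N\le j}\ge\frac{\theta\Psi_N-L}{1+\theta}\,\mathbf 1_{\Psi_N\le j}.
$$
The function $\theta\Psi_N-L$ is at least $L$ outside $E_R$, and at least $-L$ on $E_R$. Therefore $m_N(\{\Psi_N\le j\}\setminus E_R)\le m_N(E_R)<\infty$ for all $j$.
\end{proof}

By Lemma \ref{killed}, $D_N$ is symmetric on $\A_N\subset L^2(M_N)$, and $(1-D_N)\A_N$ is dense. So $T_N(s)$ extends to a self-adjoint semigroup on $L^2(M_N)$, and $\A_N$ is a core for its generator. For $f\in\A_N$ we have $\int D_N(f^2)\,dM_N=0$. Together with detailed balance this gives
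\begin{equation}\label{form}
\EE(f):=-\langle f,D_Nf\rangle=\sum_{X\in\Om_N}M_N(X)\sum_{x\in X}r^+_N(X,x)\bigl(f(X_{x\to qx})-f(X)\bigr)^2.
\end{equation}

\begin{lemma}\label{local}
For each $R$ there is $C_R$, independent of $N$, such that for all $f\in\A_N$,
$$
\inf_{p\in\R}\int_{E_R}(f-p)^2\,dM_N\le C_R\,\EE(f).
$$
\end{lemma}

\begin{proof}
Mark with a star the objects related to the truncation $(\al^*,\be^*,\ga,\de)$. By Lemma \ref{killed}, $D^*$ is symmetric in $L^2(E_R,M^*_N)$. It preserves the polynomials of each bounded degree. Since $\al^*\be^*<0\le\ga\de$, Proposition \ref{jac}(i) gives $\mu^*_\nu\le-\eta^*$ for all $\nu\ne\varnothing$, where $\eta^*:=(1-q)q^{-2}|\al^*\be^*|$. Hence $\eta^*\Var_{M_N^*}(f)\le\EE^*(f)$ for polynomials. By Lemma \ref{smooth}, the same holds for smooth $f$.

The form $\EE^*$ is given by \eqref{form} with $M_N^*$ in place of $M_N$ and with the same rates $r_N^+$. On $E_R$, the density $M_N/M_N^*$ is a constant multiple of
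$$
\prod_{x\in X}H(x),\qquad H(x):=\prod_{k\ge0}\frac{u(q^kx)}{u^*(q^kx)}.
$$
The function $H$ does not depend on $N$. It is positive at all positions occurring in $E_R$, and $H(x)=1+O(x)$. Only finitely many of these positions lie outside any neighborhood of $0$, and $\sum_{x\in X}|x|$ is bounded on $E_R\subset\OO_\infty$. So $\prod_xH(x)$ lies between two positive constants independent of $N$. Comparing the two measures gives the claim, with $p=\int f\,dM_N^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmS}]
\emph{Step} 1. Let $\al\be<q\ga\de$ and $N<\infty$. Claim (i) was shown above. Take $R$ from Lemma \ref{lyap}, let $f\in\A_N$, and set $h:=f-p$ with $p\in\R$. By the spectral theorem, $\EE(f)\ge\langle h,(1-U_N)h\rangle$. The symmetry of $U_N$ and the inequality
$$
2h(X)h(Y)\le h(X)^2\frac{\Psi_N(Y)}{\Psi_N(X)}+h(Y)^2\frac{\Psi_N(X)}{\Psi_N(Y)}
$$
then give
$$
\EE(f)\ge\int\Bigl(1-\frac{U_N\Psi_N}{\Psi_N}\Bigr)h^2\,dM_N\ge\frac\theta{2(1+\theta)}\int h^2\,dM_N-L\int_{E_R}h^2\,dM_N.
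$$
Choosing $p$ by Lemma \ref{local}, we obtain $\eta\Var_{M_N}(f)\le\EE(f)$ with $\eta>0$ independent of $N$. This proves (iii).

Each $X\in\Om_N$ has positive mass, so (iii) implies (ii) for such $X$. By Proposition \ref{finite}(iii) and the semigroup law, (ii) holds for all $X\in\OO_N$.

\emph{Step} 2. For $F=\La^\infty_Kf$ with $f\in C_0(\OO_K)$, we have
$$
T_\infty(s)F(X)=\La^\infty_KT_K(s)f(X)\to\int f\,dM_K\qquad(s\to\infty).
$$
By density, $T_\infty(s)F(X)$ has a limit independent of $X$ for every $F\in C_0(\OO_\infty)$. The limit defines a measure $M_\infty$ with $M_\infty\La^\infty_K=M_K$, which is therefore a probability measure. This proves (ii) for $N=\infty$.

By Corollary \ref{unif}, $\int\pi_NF\,dM_N=\int\La^\infty_N\pi_NF\,dM_\infty\to\int F\,dM_\infty$. Together with Theorem \ref{thmB}(ii), this gives
$$
\langle\pi_NF',T_N(s)\pi_NF\rangle_{M_N}\to\langle F',T_\infty(s)F\rangle_{M_\infty},\qquad F,F'\in C_0(\OO_\infty).
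$$
So (i) and (iii) pass to the limit $N=\infty$.

\emph{Step} 3. Let $\al\be\ge q\ga\de$. A stationary distribution of $T_N$ is mapped by $\La^N_1$ to a stationary distribution $\sigma$ of $T_1$. Apply $\int D_1f\,d\sigma=0$ to the indicator of a lattice interval with one end at $x$, and let the other end tend to infinity. Since the rates are bounded at infinity, we get $\sigma(x)r_1^+(x)=\sigma(qx)r_1^-(qx)$. So $\sigma$ is proportional to $W_1$ on each half of the lattice.

But as $x\to\pm\infty$,
$$
\frac{W_1(x/q)}{W_1(x)}=\frac{u(x/q)}{qv_1(x/q)}\ge1-O(1/|x|),
$$
so $W_1$ is not summable on either half. Hence $\sigma$ is the delta measure at $0$. This contradicts Proposition \ref{finite}(iii).
\end{proof}

\section{Concluding remarks}\label{s8}

\subsection{The exponents}
The exponent $K\tau$ is attained at one-point configurations. For $K=1$ and $\tau>1$, two points of opposite signs give slower decay. This explains the exceptional value of $\ka_1$. For $t=q$ we have $\ka_K=K$ for all $K$, which makes the theorems of \cite[Section 9]{O1} quantitative.

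\subsection{Behavior at the origin}
The rates of $D_N$ grow like $x^{-2}$ near $0$, and no single jump changes the sign of a particle. The behavior at $0$ is specified by the smooth core $\A_N$, and Theorem \ref{thmS}(ii) shows that particles do cross the origin. For $N=1$, compare Groenevelt's spectral analysis of the big $q$-Jacobi operator on the two-sided lattice \cite{Gr}.

\subsection{Remaining questions}
We have not found the exact value of the gap $\eta$. The functions $\La^\infty_Kf$, $f\in\A_K$, $K=1,2,\dots$, form a core for the generator of $T_\infty$, by Theorem \ref{thmB}(i) and Proposition \ref{finite}(i). We do not know whether the locally constant functions of Theorem \ref{thmB}(iii) also form a core.

\begin{thebibliography}{99}

\bibitem{AM} T. Assiotis and Z. S. Mirsajjadi, \emph{ISDE with logarithmic interaction and characteristic polynomials}, arXiv:2408.00717.

\bibitem{BBCG} D. Bakry, F. Barthe, P. Cattiaux, and A. Guillin, \emph{A simple proof of the Poincar\'e inequality for a large class of probability measures including the log-concave case}, Electron. Commun. Probab. 13 (2008).

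\bibitem{BG} A. Borodin and V. Gorin, \emph{Markov processes of infinitely many nonintersecting random walks}, Probab. Theory Related Fields 155 (2013); arXiv:1106.1299.

\bibitem{BO} A. Borodin and G. Olshanski, \emph{Markov processes on the path space of the Gelfand--Tsetlin graph and on its boundary}, J. Funct. Anal. 263 (2012); arXiv:1009.2029.

\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov processes: characterization and convergence}, Wiley, 1986.

\bibitem{GO} V. Gorin and G. Olshanski, \emph{A quantization of the harmonic analysis on the infinite-dimensional unitary group}, J. Funct. Anal. 270 (2016); arXiv:1504.06832.

\bibitem{Gr} W. Groenevelt, \emph{The vector-valued big $q$-Jacobi transform}, Constr. Approx. 29 (2009); arXiv:math/0612643.

\bibitem{M} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Ok} A. Okounkov, \emph{(Shifted) Macdonald polynomials: $q$-integral representation and combinatorial formula}, Compositio Math. 112 (1998); arXiv:q-alg/9605013.

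\bibitem{O1} G. Olshanski, \emph{Extended Gelfand--Tsetlin graph, its $q$-boundary, and $q$-B-splines}, Funct. Anal. Appl. 50 (2016); arXiv:1607.04201.

\bibitem{O2} G. Olshanski, \emph{Macdonald polynomials and extended Gelfand--Tsetlin graph}, Selecta Math. 27 (2021); arXiv:2007.06261.

\bibitem{O3} G. Olshanski, \emph{Macdonald-level extension of beta ensembles and large-$N$ limit transition}, Comm. Math. Phys. 385 (2021); arXiv:2007.06264.

\bibitem{O4} G. Olshanski, \emph{Infinite-dimensional $q$-Jacobi Markov processes}, arXiv:2502.20813.

\bibitem{S} J. V. Stokman, \emph{Multivariable big and little $q$-Jacobi polynomials}, SIAM J. Math. Anal. 28 (1997).

\end{thebibliography}

\end{document}
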